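\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sD}{\mathsf{D}}
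\newcommand{\sP}{\mathsf{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\config}{\varUpsilon}
\DeclareMathOperator{\Var}{Var}

\title{HWI inequalities at all activities and a converse to the\\ Otto--Villani theorem for Gibbs point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a Gibbs point process with bounded attraction, and let $\cW$ be the non-local Wasserstein distance of its birth-and-death dynamics. Positive Ricci curvature for $\cW$ is known only at low activity, and it can fail at high activity. We study the entropy inequalities of this geometry with no smallness assumption. Our main tool is an estimate that bounds the entropy visible in a region, after thinning, by the transport cost spent in that region. With constants independent of the volume and of the boundary condition, we prove that:
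\begin{itemize}[wide]
\item every finite-range process in Euclidean space, at every activity, satisfies an HWI inequality whose negative curvature term is arbitrarily small;
\item for each such process, the Talagrand inequality is equivalent to the modified logarithmic Sobolev inequality;
\item over any base space, both inequalities follow from a bound on the variance of linear statistics that is uniform under conditioning. For hard spheres in dimension $d$, they hold up to $(\e/2+o(1))^{d/2}$ times the Dobrushin activity.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

A lower bound on the Ricci curvature relates entropy, Fisher information and transport distance through the \emph{HWI inequality} of Otto and Villani \cite{OV}. For jump processes, the appropriate distance is that of \cite{Maas,Mielke}. Dello Schiavo, Herry and Suzuki \cite{DHS} construct it on the Poisson space, prove that the curvature is positive, and obtain Talagrand and HWI inequalities. Erbar, Huesmann and Stange \cite{EHS} extend these results to repulsive interactions satisfying a Dobrushin condition.

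Positive curvature cannot be expected at high activity (Remark~\ref{r:negative}). We show that the HWI inequality nevertheless behaves, at all activities, as if the curvature were almost non-negative. We also give a necessary and sufficient condition for the Talagrand and modified logarithmic Sobolev inequalities to hold uniformly under conditioning.

\subsection{Main results}

Let $\mu$ be a Gibbs point process in finite volume, and let $\sP$ be its birth-and-death semi-group. We write $\cH$ for the entropy relative to $\mu$, $\cI$ for the Fisher information, $\cI^{+}\le\cI$ for the one-sided Fisher information of Wu \cite{Wu}, and $\cW$ for the transport distance (see Section~\ref{s:setting}). The \emph{Talagrand inequality}, the \emph{modified logarithmic Sobolev inequality} and \emph{Wu's inequality} ask that, for all $\nu$ of finite entropy,
\begin{align}
\cW^{2}(\nu,\mu)&\le c\,\cH(\nu),\tag{T}\label{T}\\
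\cH(\nu)&\le c\,\cI(\nu),\tag{MLS}\label{MLS}\\
\cH(\nu)&\le c\,\cI^{+}(\nu).\tag{Wu}\label{Wu}
\end{align}
Our standing Assumption (A) says that the attraction is bounded and the interaction is summable. It involves two constants $B$ and $\Delta$, which may be arbitrarily large. Hard cores and many-body interactions are allowed. Assumption (F) adds that the interaction has finite range and that the base space is a $d$-dimensional torus or a bounded subset of $\R^{d}$.

\begin{theorem*}
Under \textup{(A)} and \textup{(F)}, the following hold.
\begin{itemize}[wide]
\item \textup{(Theorem~\ref{t:hwi})} For every $\varepsilon>0$ there is $C_{\varepsilon}=C(\varepsilon,d,B,\Delta)$ such that, for all $\sigma$ and $\nu$ of finite entropy,
\[
\cH(\nu)\le(1+\varepsilon)\cH(\sigma)+C_{\varepsilon}\min\big\{\cI^{+}(\nu),\ \cW(\sigma,\nu)\sqrt{\cI(\nu)}\big\}+\varepsilon\,\cW^{2}(\sigma,\nu).
\]
\item \textup{(Theorem~\ref{t:converse})} The inequalities \eqref{T}, \eqref{MLS} and \eqref{Wu} for the single measure $\mu$ are equivalent to each other, and to exponential convergence of $\sP$ in the distance $\cW$. Each constant is bounded in terms of any other and of $d,B,\Delta$.
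\end{itemize}
Under \textup{(A)} alone, over an arbitrary base space, the following holds.
\begin{itemize}[wide]
\item \textup{(Theorem~\ref{t:susceptibility})} When required uniformly over Palm conditionings and lower activities, \eqref{T}, \eqref{MLS}, \eqref{Wu} and the Poincar\'e inequality are all equivalent to the bound $\Var\eta(h)\le\chi\,\E\,\eta(h^{2})$ on linear statistics.
\end{itemize}
\end{theorem*}

Consider, for instance, a repulsive pair potential $\phi$ at activity $z$, and let $g=1-\e^{-\phi}$. The results of \cite{DP,EHS} give \eqref{MLS} and \eqref{T} under the Dobrushin condition $z\|g\|_{1}<1$. Corollary~\ref{c:pair} gives all three inequalities in the following ranges:
\begin{itemize}
\item $z\|g\|_{1}<\e$, for every repulsive potential;
\item for hard spheres, $z\|g\|_{1}<7.55$ in the plane, $z\|g\|_{1}<11.6$ in dimension three, and $z\|g\|_{1}<(\e/2+o(1))^{d/2}$ as $d\to\infty$;
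\item all $z>0$, when $g$ is positive definite.
\end{itemize}
It also covers hard-core potentials with an attractive tail, and it yields \eqref{Wu} in infinite volume.

\begin{remark}
On a manifold with $\mathrm{Ric}\ge-2\varepsilon$, the HWI inequality reads $\cH(\nu)\le\cH(\sigma)+\cW\sqrt{\cI}+\varepsilon\cW^{2}$. Theorem~\ref{t:hwi} holds even at a phase transition, where \eqref{MLS} has no uniform constant, so $C_{\varepsilon}$ must blow up as $\varepsilon\to0$. Our constants are very large and we do not optimize them. We prove Theorems~\ref{t:hwi} and~\ref{t:converse} uniformly in the volume, but not for infinite-volume states.
\end{remark}

\subsection{Summary of our argument}

Let $G$ be a grid of corridors that cuts the space into large cells. Observe the points lying in $G$, after deleting each of them with a small fixed probability. The entropy of $\nu$ is the sum of the entropy of the observation and a conditional entropy.

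Given the observation, the hidden points have low activity in the corridors. The cells then hardly interact, whatever the original activity. Theorem~\ref{t:susceptibility} bounds the conditional entropy by a multiple of $\cI^{+}(\nu)$.

The entropy of the observation is bounded by Theorem~\ref{t:local}. Along any curve from $\sigma$ to $\nu$, it exceeds $\cH(\sigma)$ by at most a constant times the action and Fisher information spent \emph{inside $G$}. The constant does not depend on $G$. For a randomly shifted grid, the corridors receive on average an arbitrarily small share of the total cost. Finally, a crude negative curvature bound compares the total cost with $\cW^{2}$.

\subsection{Motivation}

A transport inequality is a concentration property, while \eqref{MLS} is the exponential relaxation of the dynamics in entropy. By \cite{OV}, relaxation implies concentration. For diffusions, the converse is false in general \cite{CG}. The HWI inequality gives it when the negative part of the curvature is small compared with the inverse of the Talagrand constant. For interacting particles this is again a perturbative condition. Our results show that, for finite-range point processes in Euclidean space, it can be dropped.

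\subsection{Related works}

\subsubsection{Curvature of point processes}
The distance $\cW$ is that of \cite{DHS,EHS}, and the entropic cost $\cJ$ that we use is taken from \cite{DHS}. Stationary versions of $\cW$ are studied in \cite{HS,EHS}. Our Bochner computation follows the method of \cite{EM,FM}; see also \cite{Ped}. Lemma~\ref{l:harnack} adapts the semi-group argument of \cite{BGL}.

\subsubsection{Spectral gaps and entropy decay in the continuum}
Spectral gaps for birth-and-death dynamics are proved in \cite{BCC,BCDP,KKO}. The threshold in Corollary~\ref{c:pair} comes from \cite{KKO}. It is computed for hard spheres in \cite{GJMPPS}, where uniqueness, analyticity and spatial mixing are derived below it. For repulsive pair potentials, \cite{KVZ} shows that a uniform spectral gap is equivalent to spectral independence, which is essentially our variance bound. These works do not give \eqref{MLS}, which Dai Pra and Posta \cite{DP} prove under the Dobrushin condition.

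\subsubsection{Discrete spin systems}
Theorem~\ref{t:susceptibility} is a continuum counterpart of the Stroock--Zegarli\'nski theorem \cite{SZ}, and of the passage from spectral to entropic independence in \cite{AJKPV,CE,CFYZ}; see also \cite{CCCYZ}. From \cite{CE,CFYZ} we borrow the idea of conditioning on a thinning, and the marginal stability of Lemma~\ref{l:stability}. Reversed thinning is the Poisson--F\"ollmer process of \cite{KL}. The hypotheses in this line of work concern all boundary conditions or all pinnings. Theorem~\ref{t:converse} concerns one measure, and Theorem~\ref{t:hwi} has no mixing hypothesis. Both apply to lattice gases as well. The two-replica argument in Lemma~\ref{l:corridors} goes back to \cite{Berg}.

\subsection{Outline of the paper}
Section~\ref{s:setting} fixes the setting. Section~\ref{s:curvature} proves a negative curvature bound and compares $\cJ$ with $\cW^{2}$. Section~\ref{s:thinning} proves the local entropy--cost inequality. Section~\ref{s:susceptibility} treats the variance criterion and its applications. Section~\ref{s:hwi} proves the HWI inequality and the converse to the Otto--Villani theorem.

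\section{Gibbs point processes and the transport distance}\label{s:setting}

\subsection{Configurations and Papangelou intensities}

Let $X$ be a complete separable metric space with a finite Borel measure $m$, and let $\config$ be the set of finite configurations on $X$. Multiple points are allowed and are counted with multiplicity. We write $\eta\pm x$ for $\eta\pm\delta_{x}$, $|\eta|$ for the number of points, $\eta(h)=\sum_{x\in\eta}h(x)$, $\zeta^{\eta}=\prod_{x\in\eta}\zeta(x)$, and $\sD_{x}F(\eta)=F(\eta+x)-F(\eta)$.

Let $\Pi$ be $\e^{m(X)}$ times the Poisson law with intensity $m$. We use the standard identity
\begin{equation}\label{e:split}
\int\sum_{\xi\le\eta}F(\xi,\eta-\xi)\,\Pi(\mathrm{d}\eta)=\iint F(\xi,\gamma)\,\Pi(\mathrm{d}\xi)\Pi(\mathrm{d}\gamma),
\end{equation}
where the sum runs over the $2^{|\eta|}$ sub-configurations. The case where $\gamma$ is a single point is the Mecke formula.

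A \emph{Gibbs point process} with \emph{Papangelou intensity} $r$ is a probability measure $\mu=w\Pi$ such that $w(\eta+x)=r(x,\eta)w(\eta)$ for all $\eta$ and $x$. We call $\eta$ \emph{admissible} if $w(\eta)>0$. Sub-configurations of admissible configurations are admissible, and only admissible configurations play a role. The reduced Campbell measure is
\[
C_{\mu}(\mathrm{d}\eta,\mathrm{d}x)=r(x,\eta)\,\mu(\mathrm{d}\eta)m(\mathrm{d}x)=w(\eta+x)\,\Pi(\mathrm{d}\eta)m(\mathrm{d}x).
\]

\paragraph{Assumption (A).} There are $B,\Delta\ge1$ and a symmetric kernel $Q\ge0$ with $\sup_{x}\int Q(x,y)\,m(\mathrm{d}y)\le\Delta$ such that, for all admissible $\eta$ and all $x\in X$,
\begin{align}
&r(x,\eta)\le B\min\{1,r(x,\xi)\},\qquad \xi\le\eta;\tag{A1}\label{A1}\\
&|r(x,\eta)-r(x,\eta-y)|\le Q(x,y)\,r(x,\eta-y),\qquad y\in\eta;\tag{A2}\label{A2}\\
&\textstyle\sum_{y\in\eta}\big(r(x,\eta)-r(x,\eta-y)\big)_{+}\le\Delta\,r(x,\eta).\tag{A3}\label{A3}
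\end{align}

\paragraph{Assumption (F).} The space $X$ is a torus $(\R/N\mathbb{Z})^{d}$ with the supremum distance, every closed ball of radius $1$ has $m$-measure at most $\Delta$, and $Q(x,y)=0$ when $x$ and $y$ are at distance greater than $1$.

\medskip
We assume (A) throughout, and (F) only in Section~\ref{s:hwi}. Any finite range reduces to $1$ by scaling. A bounded domain of $\R^{d}$ with a boundary condition is covered by placing it in a large torus and letting $m$ vanish outside it. Every repulsive finite-range interaction with bounded activity satisfies both assumptions. So do the area-interaction process and finite-range lattice gases, for which $m$ is a counting measure and $r(x,\eta)=0$ if $x\in\eta$. Pair potentials are treated in Section~\ref{s:pair}.

\subsection{Entropy, Fisher informations, and the semi-group}

For $s,t>0$, and by passing to the limit on the boundary, set
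\[
\theta(s,t)=\frac{s-t}{\log s-\log t},\qquad\Psi(s,t)=s\log\frac st-s+t,\qquad\psi(s,t)=(s-t)\log\frac st .
\]
The logarithmic mean $\theta$ is symmetric, increasing, concave and $1$-homogeneous, and $\theta(s,t)\le(s+t)/2$. The functions $\Psi$, $\psi$ and $(s,t,j)\mapsto j^{2}/\theta(s,t)$ are jointly convex and $1$-homogeneous. Moreover, $0\le\Psi\le\psi$.

We identify a probability measure $\nu=\rho\mu$ with its density. We write $\cH(\cdot\mid\cdot)$ for relative entropy and $\cH(\nu)=\cH(\nu\mid\mu)$. With $\hat\rho(\eta,x)=\theta(\rho(\eta),\rho(\eta+x))$, define
\[
\cI(\nu)=\int\psi\big(\rho(\eta+x),\rho(\eta)\big)\dd C_{\mu},\quad
\cI^{+}(\nu)=\int\Psi\big(\rho(\eta+x),\rho(\eta)\big)\dd C_{\mu},\quad
\|\sD f\|_{\rho}^{2}=\int(\sD f)^{2}\hat\rho\dd C_{\mu}.
\]
The \emph{Poincar\'e inequality} asks that, for all bounded $f$,
\begin{equation}\tag{P}\label{P}
\Var_{\mu}f\le c\int(\sD f)^{2}\dd C_{\mu}.
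\end{equation}
By \eqref{A1}, $|\eta|$ has all exponential moments under $\mu$. Hence finite entropy implies a finite first moment.

Let $\sP$ be the semi-group of the jump process with generator
\[
\sL f(\eta)=\int r(y,\eta)\,\sD_{y}f(\eta)\,m(\mathrm{d}y)+\sum_{y\in\eta}\big(f(\eta-y)-f(\eta)\big).
\]
The total birth rate is at most $Bm(X)$. Thus the process does not explode, its first moment stays bounded, and it returns to the empty configuration. It is reversible and ergodic for $\mu$. For bounded $f$ and $g$, we have $\partial_{t}\sP_{t}f=\sL\sP_{t}f=\sP_{t}\sL f$ pointwise, this function is $O(1+|\eta|)$, and $-\int g\,\sL f\dd\mu=\int\sD f\,\sD g\dd C_{\mu}$.

Call a density \emph{regular} if it is bounded above and away from zero. For such a density, $\frac{\mathrm d}{\mathrm dt}\cH(\sP_{t}\rho)=-\cI(\sP_{t}\rho)$. A density $\rho$ of finite entropy has regular \emph{truncations} $\rho^{n}=c_{n}(\frac1n\vee\rho\wedge n)$, where $c_{n}\to1$. Since $\Psi(s,t)=\int_{t}^{s}(s-u)u^{-1}\dd u$, we have $\cI^{+}(\rho^{n})\le c_{n}\cI^{+}(\rho)$, and likewise for $\cI$. By dominated convergence, $\cH(\sP_{t}\rho^{n})\to\cH(\sP_{t}\rho)$ for $t\ge0$. It therefore suffices to prove \eqref{MLS} and \eqref{Wu} for regular densities. Fatou's lemma also gives
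\begin{equation}\label{e:debruijn}
\int_{0}^{\infty}\cI(\sP_{t}\rho)\dd t\le\cH(\rho).
\end{equation}

\subsection{Continuity equation}

A \emph{curve} is a family $(\rho_{\tau},j_{\tau})_{\tau\in[0,1]}$, where the $\rho_{\tau}$ are probability densities, $\rho_{0}$ has a finite first moment, $j\in L^{1}(\mathrm{d}\tau\otimes C_{\mu})$, and
\[
\int F\rho_{t}\dd\mu-\int F\rho_{0}\dd\mu=\int_{0}^{t}\!\!\int\sD F\,j_{\tau}\dd C_{\mu}\dd\tau,\qquad t\in[0,1],\ F\text{ bounded}.
\]
With $\cL(\rho,j)=\int j^{2}/\hat\rho\dd C_{\mu}$, its \emph{action} is $\cA=\int_{0}^{1}\cL(\rho_{\tau},j_{\tau})\dd\tau$.

\begin{definition}
The \emph{transport distance} and the \emph{entropic cost} are
\[
\cW^{2}(\sigma,\nu)=\inf\cA,\qquad\cJ(\sigma,\nu)=\inf\Big\{\cA+\int_{0}^{1}\cI(\rho_{\tau})\dd\tau\Big\},
\]
where both infima run over curves from $\sigma$ to $\nu$.
\end{definition}

Concatenation gives the triangle inequality for $\cW$. Testing with $F=|\eta|\wedge n$ shows that first moments are bounded along a curve. The adjoint of $\sD$ maps $L^{1}(C_{\mu})$ to $L^{1}(\mu)$, so we may take $\tau\mapsto\rho_{\tau}(\eta)$ absolutely continuous for almost every $\eta$. If $F_{\tau}$ is uniformly bounded and $\partial_{\tau}F_{\tau}=O(1+|\eta|)$, the product rule gives
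\begin{equation}\label{e:ce}
\frac{\mathrm d}{\mathrm d\tau}\int F_{\tau}\rho_{\tau}\dd\mu=\int\partial_{\tau}F_{\tau}\,\rho_{\tau}\dd\mu+\int\sD F_{\tau}\,j_{\tau}\dd C_{\mu}.
\end{equation}
The flow $(\sP_{t}\rho,-\sD\sP_{t}\rho)$ solves the continuity equation, and its Lagrangian equals $\cI(\sP_{t}\rho)$.

\begin{remark}
The references \cite{DHS,EHS} allow curves of singular measures $\nu_{\tau}$. This does not change $\cW$ between densities. Indeed, let $S$ be any $\mu$-null set carrying the singular part of $\int\nu_{\tau}\dd\tau$. A flux of finite action is absolutely continuous with respect to both $r\,\nu_{\tau}\otimes m$ and the reduced Campbell measure of $\nu_{\tau}$. On $\{\eta\notin S\}\cup\{\eta+x\notin S\}$ it is thus absolutely continuous with respect to $C_{\mu}$. Hence it does not charge $\{\sD1_{S}\ne0\}$, and $\nu_{\tau}(S)=\nu_{0}(S)=0$.
\end{remark}

The next lemma contains the classical direction of the Otto--Villani theorem. It involves the property that, for some $T$ and all $\nu$ of finite entropy,
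\begin{equation}\tag{E}\label{E}
\cH(\sP_{T}\nu)\le\tfrac12\cH(\nu).
\end{equation}

\begin{lemma}\label{l:ov}
We have $\eqref{Wu}\Rightarrow\eqref{MLS}\Rightarrow\eqref{E}\Rightarrow\eqref{T}\Rightarrow\eqref{P}$, and each implication loses at most a universal factor in the constant.
\end{lemma}

\begin{proof}
The first implication is $\cI^{+}\le\cI$. The second holds with $T=c$, by Gr\"onwall's lemma and truncation.

Assume \eqref{E}. For each $n\ge0$, run through the flow $(\sP_{t}\nu)_{t\in[nT,(n+1)T]}$ in time $\tau_{n}=(1-2^{-1/2})2^{-n/2}$. These times sum to $1$. By \eqref{e:debruijn}, the action is at most $\sum_{n}T\tau_{n}^{-1}2^{-n}\cH(\nu)\le12T\cH(\nu)$. The flux is integrable by the Cauchy--Schwarz inequality, and the curve ends at $\mu$ by Pinsker's inequality. This is \eqref{T}.

Assume \eqref{T}. Let $f$ be bounded and vanish when $|\eta|$ is large. The function
\[
\Gamma f(\eta)=\frac12\int r(x,\eta)\big(\sD_{x}f(\eta)\big)^{2}m(\mathrm{d}x)+\frac12\sum_{x\in\eta}\big(\sD_{x}f(\eta-x)\big)^{2}
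\]
has the same two properties. Moreover, $\|\sD f\|_{\rho}^{2}\le\int\Gamma f\,\rho\dd\mu$, with equality for $\rho=1$. A curve $(\nu_{\tau})$ starting at $\mu$ therefore satisfies $|\nu_{t}(f)-\mu(f)|^{2}\le\cA\sup_{\tau}\nu_{\tau}(\Gamma f)$. Applying this first to $\Gamma f$ and then to $f$, we get
\[
|\nu(f)-\mu(f)|^{2}\le\cW^{2}(\mu,\nu)\big(\mu(\Gamma f)+\cW(\mu,\nu)\|\Gamma\Gamma f\|_{\infty}^{1/2}\big).
\]
Take $\nu=(1+t(f-\mu(f)))\mu$ and let $t\to0$. This gives \eqref{P} with constant $c/2$. A general bounded $f$ is approximated by $f1_{\{|\eta|\le n\}}$.
\end{proof}

\section{A Ricci curvature bound at every activity}\label{s:curvature}

\subsection{The gradient estimate}

The next estimate is the Eulerian form of the bound $\mathrm{Ric}\ge-K$. From now on,
\[
K=2B^{2}\Delta^{2}.
\]

\begin{proposition}\label{p:gradient}
For every bounded $f$ and every density $\rho$ with a finite first moment,
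\[
\|\sD\sP_{t}f\|_{\rho}\le\e^{Kt}\|\sD f\|_{\sP_{t}\rho},\qquad t\ge0.
\]
\end{proposition}

\begin{proof}
By truncation, we may assume that $\rho$ is regular. Let $\Phi(s)=\|\sD\sP_{t-s}f\|_{\sP_{s}\rho}^{2}$. We prove that $\Phi'\ge-2K\Phi$. Fix $s$, and rename $\sP_{s}\rho$ and $\sP_{t-s}f$ as $\rho$ and $f$.

\paragraph{The Bochner formula.}
Write $\rho,\rho_{x},\rho_{y},\rho_{xy}$ for the values of the density at $\eta$, $\eta+x$, $\eta+y$ and $\eta+x+y$. Write $\theta,\theta_{1},\theta_{2}$ for the logarithmic mean and its partial derivatives at $(\rho,\rho_{x})$, and $\bar\theta,\bar\theta_{1},\bar\theta_{2}$ for the same quantities at $(\rho_{y},\rho_{xy})$. Set
\[
u=\sD_{x}f(\eta),\quad\bar u=\sD_{x}f(\eta+y),\quad v=\sD_{y}f(\eta),\quad\bar v=\sD_{y}f(\eta+x),
\]
so that $u-\bar u=v-\bar v$. The weights $p=w(\eta)r(x,\eta)r(y,\eta)$ and $q=w(\eta+x+y)$ are symmetric in $x$ and $y$. We have
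\[
\Phi'=\int\Big[\big(\theta_{1}\sL\rho(\eta)+\theta_{2}\sL\rho(\eta+x)\big)u^{2}-2\theta u\,\sD_{x}\sL f(\eta)\Big]\dd C_{\mu}.
\]
We separate the death of $x$, and apply the Mecke formula to the other deaths. This gives
\begin{equation}\label{e:bochner}
\Phi'=\int\big(\theta_{2}(\rho-\rho_{x})+2\theta\big)u^{2}\dd C_{\mu}+\iiint(pS_{1}+qS_{2})\,\Pi(\mathrm{d}\eta)m(\mathrm{d}x)m(\mathrm{d}y),
\end{equation}
where
\begin{align*}
S_{1}&=\theta_{1}(\rho_{y}-\rho)u^{2}+2\theta uv,\\
S_{2}&=\theta_{2}(\rho_{xy}-\rho_{x})u^{2}-2\theta u\bar v+\big(\bar\theta_{1}(\rho-\rho_{y})+\bar\theta_{2}(\rho_{x}-\rho_{xy})\big)\bar u^{2}-2\bar\theta\bar u(u-\bar u).
\end{align*}
By homogeneity and concavity,
\begin{equation}\label{e:tangent}
\theta=\theta_{1}\rho+\theta_{2}\rho_{x},\qquad\theta(\alpha,\beta)\le\theta_{1}\alpha+\theta_{2}\beta\quad\text{for all }\alpha,\beta\ge0,
\end{equation}
and similarly for $\bar\theta$. Hence the first integrand in \eqref{e:bochner} is at least $\theta_{2}\rho u^{2}$, and
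\[
S_{1}+S_{2}\ge(\bar\theta-\theta)(u^{2}-\bar u^{2})+2(u-\bar u)(\theta u-\bar\theta\bar u)=(\theta+\bar\theta)(u-\bar u)^{2}.
\]
Let $A=2B\Delta$. We split the triple integral into two symmetric regions.

\paragraph{The repulsive region $p\ge q$.}
Here
\[
pS_{1}+qS_{2}\ge(p-q)S_{1}\ge(p-q)\big[\theta_{1}\rho_{y}u^{2}-(1+A)\theta u^{2}-A^{-1}\theta v^{2}\big].
\]
Exchanging $x$ and $y$ turns $\theta v^{2}$ into $\theta(\rho_{y},\rho)u^{2}$, which is at most $(\theta_{1}\rho_{y}+\theta_{2}\rho)u^{2}$ by \eqref{e:tangent}. So this region contributes at least the integral of
\[
-(p-q)\big[(1+A)\theta+A^{-1}\theta_{2}\rho\big]u^{2}.
\]

\paragraph{The attractive region $q>p$.}
Here $pS_{1}+qS_{2}\ge p\bar\theta(u-\bar u)^{2}+(q-p)S_{2}$. By \eqref{A1}, $q\le Bp$, so that
\[
p(u-\bar u)^{2}-2(q-p)\bar u(u-\bar u)\ge-(q-p)(B-1)\bar u^{2}.
\]
Therefore
\[
pS_{1}+qS_{2}\ge(q-p)\big[-(1+A)\theta u^{2}-A^{-1}\theta\bar v^{2}+\bar\theta_{1}\rho\,\bar u^{2}-B\bar\theta\bar u^{2}\big].
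\]
Exchanging $x$ and $y$ turns $\theta\bar v^{2}$ into $\theta(\rho,\rho_{y})\bar u^{2}\le(\bar\theta_{1}\rho+\bar\theta_{2}\rho_{y})\bar u^{2}$. So this region contributes at least the integral of
\[
-(q-p)\big[(1+A)\theta u^{2}+(B\bar\theta+A^{-1}\bar\theta_{2}\rho_{y})\bar u^{2}\big].
\]

\paragraph{Conclusion.}
For the terms in $u^{2}$, \eqref{A1} and \eqref{A2} give $\int|p-q|\,m(\mathrm{d}y)\le B\Delta\,w(\eta+x)$. The term in $\bar u^{2}$ is a function of $(\eta+y,x)$. For every $G\ge0$, the Mecke formula and \eqref{A3} give
\[
\iiint(q-p)_{+}G(\eta+y,x)=\iint G(\eta,x)\,w(\eta)\sum_{y\in\eta}\big(r(x,\eta)-r(x,\eta-y)\big)_{+}\le\Delta\int G\dd C_{\mu}.
\]
Altogether,
\[
\Phi'\ge\int\Big[\Big(1-\frac{B\Delta+\Delta}{A}\Big)\theta_{2}\rho-B\Delta(2+A)\theta\Big]u^{2}\dd C_{\mu}\ge-2K\Phi.\qedhere
\]
\end{proof}

\begin{remark}\label{r:negative}
The curvature can be negative. Take hard spheres in a set so small that only one sphere fits, with $r(x,\varnothing)=1$. Let $\rho(\varnothing)=2\rho(\delta_{x})$ for all $x$, and choose $f$ with $\int\sD_{x}f(\varnothing)\,m(\mathrm{d}x)=0$. Then \eqref{e:bochner} equals $\int(\theta_{2}+2\theta-m(X)\theta_{1})\rho(\delta_{x})u^{2}\dd C_{\mu}$, with $\theta,\theta_{1},\theta_{2}$ now evaluated at $(2,1)$. This is negative if $m(X)\ge9$ and $f$ is not constant.
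\end{remark}

The case $\rho=1$ recovers the spectral gap criterion of \cite{BCDP,KKO}.

\begin{lemma}\label{l:gap}
Assume that, for all admissible $\eta$ and bounded $h$,
\begin{equation}\label{e:hessian}
\iint h(x)h(y)\,r(x,\eta)\big(r(y,\eta+x)-r(y,\eta)\big)\,m(\mathrm{d}x)m(\mathrm{d}y)\le\beta\int h^{2}r(\cdot,\eta)\dd m .
\end{equation}
If $\beta<1$, then \eqref{P} holds with $c=(1-\beta)^{-1}$. In all cases, the absolute value of the left-hand side of \eqref{e:hessian} is at most $B\Delta\int h^{2}r(\cdot,\eta)\dd m$.
\end{lemma}

\begin{proof}
For $\rho=1$, we have $pS_{1}+qS_{2}=2(p-q)uv+2q(u-\bar u)^{2}$. Thus $\Phi'\ge2(1-\beta)\Phi$, and we conclude with $\Var_{\mu}f=2\int_{0}^{\infty}\!\int(\sD\sP_{t}f)^{2}\dd C_{\mu}\dd t$. The last claim follows from \eqref{A2}, $r\le B$ and $2|h(x)h(y)|\le h(x)^{2}+h(y)^{2}$.
\end{proof}

\subsection{Regularization and the entropic cost}

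\begin{lemma}\label{l:harnack}
Let $\sigma$ have finite entropy and let $\nu\ll\mu$. Then
\begin{equation}\label{e:harnack}
\cH(\sP_{t}\nu)\le\cH(\sigma)+\frac{\e^{2K}}{4t}\cW^{2}(\sigma,\nu),\qquad0<t\le1.
\end{equation}
If moreover $\cH(\nu)<\infty$ and $\cW^{2}(\sigma,\nu)\le\cI(\nu)<\infty$, then
\begin{equation}\label{e:short}
\cH(\nu)\le\cH(\sigma)+\e^{2K}\cW(\sigma,\nu)\sqrt{\cI(\nu)}.
\end{equation}
\end{lemma}

\begin{proof}
We first note that, for $\alpha,\beta>0$ and $u\in\R$,
\begin{equation}\label{e:logmean}
\alpha(\e^{u}-1-u)+\beta(\e^{-u}-1+u)=u^{2}\int_{0}^{1}(1-s)(\alpha\e^{su}+\beta\e^{-su})\dd s\ge\theta(\alpha,\beta)u^{2}.
\end{equation}
Indeed, the integral is convex in $u$. At $u=\log(\beta/\alpha)$, the substitution $s\mapsto1-s$ shows that its derivative vanishes and that its value is $\int_{0}^{1}\alpha^{1-s}\beta^{s}\dd s=\theta(\alpha,\beta)$.

Take a curve from $\sigma$ to $\nu$ and a bounded function $F$. Let $g_{\tau}=\log\sP_{(1-\tau)t}\e^{F}$ and $F_{\tau}=\sP_{\tau t}g_{\tau}$. Then $\partial_{\tau}F_{\tau}=-t\,\sP_{\tau t}(\e^{-g_{\tau}}\sL\e^{g_{\tau}}-\sL g_{\tau})$. Let $n_{\tau}=\|\sD g_{\tau}\|_{\sP_{\tau t}\rho_{\tau}}$. By reversibility, the Mecke formula and \eqref{e:logmean}, the first term on the right of \eqref{e:ce} is at most $-tn_{\tau}^{2}$. By Proposition~\ref{p:gradient}, the second is at most $\e^{K}n_{\tau}\cL(\rho_{\tau},j_{\tau})^{1/2}$. Their sum is at most $\e^{2K}\cL(\rho_{\tau},j_{\tau})/(4t)$. Integrating and using the variational formula for the entropy, we obtain
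\[
\nu(\sP_{t}F)\le\sigma(\log\sP_{t}\e^{F})+\frac{\e^{2K}}{4t}\cA\le\cH(\sigma)+\log\mu(\e^{F})+\frac{\e^{2K}}{4t}\cA .
\]
Optimizing over $F$ and the curve proves \eqref{e:harnack}.

For a regular density, Proposition~\ref{p:gradient} gives
\[
\cI(\sP_{t}\rho)=\int\sD\rho\;\sD\sP_{t}\log\sP_{t}\rho\dd C_{\mu}\le\e^{Kt}\,\cI(\rho)^{1/2}\,\cI(\sP_{t}\rho)^{1/2}.
\]
Hence $\cH(\nu)\le\cH(\sP_{t}\nu)+t\e^{2K}\cI(\nu)$ for $t\le1$. By truncation, this holds for all $\nu$ of finite entropy. Combine it with \eqref{e:harnack} and optimize over $t\in(0,1]$ to get \eqref{e:short}.
\end{proof}

\begin{proposition}\label{p:cost}
For $\sigma$ and $\nu$ of finite entropy,
\[
\cJ(\sigma,\nu)\le4\e^{4K}\cW^{2}(\sigma,\nu)+7\cH(\sigma)+7\cH(\nu).
\]
\end{proposition}

\begin{proof}
Take a curve from $\sigma$ to $\nu$ with finite action $\cA$. Then $\cW^{2}(\sigma,\rho_{\tau})\le\cA$ for all $\tau$. By \eqref{e:debruijn} and \eqref{e:harnack},
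\[
\int_{1}^{2}\cI(\sP_{t}\rho_{\tau})\dd t\le\cH(\sP_{1}\rho_{\tau})\le\cH(\sigma)+\tfrac14\e^{2K}\cA.
\]
So there is $t\in[1,2]$ for which $\int_{0}^{1}\cI(\sP_{t}\rho_{\tau})\dd\tau$ obeys the same bound.

We next find a flux for $\tau\mapsto\sP_{t}\rho_{\tau}$. Let $\mathbb{H}$ be the $L^{2}$ space of the finite measure $\widehat{\sP_{t}\rho_{\tau}}\dd C_{\mu}\dd\tau$. For a bounded measurable $F_{\tau}(\eta)$, Proposition~\ref{p:gradient} gives
\[
\Big|\int_{0}^{1}\!\!\int\sD\sP_{t}F_{\tau}\,j_{\tau}\dd C_{\mu}\dd\tau\Big|\le\e^{2K}\cA^{1/2}\|\sD F\|_{\mathbb H}.
\]
By the Riesz theorem, the integral equals $\langle V,\sD F\rangle_{\mathbb H}$ for some $V$ with $\|V\|_{\mathbb H}^{2}\le\e^{4K}\cA$. Taking $F_{\tau}=1_{[0,s]}(\tau)F$ shows that $(\sP_{t}\rho_{\tau},V_{\tau}\widehat{\sP_{t}\rho_{\tau}})$ is a curve. Its action is at most $\e^{4K}\cA$.

Concatenate the flow from $\sigma$ to $\sP_{t}\sigma$, this curve, and the reversed flow from $\sP_{t}\nu$ to $\nu$, each in time $1/3$. By \eqref{e:debruijn}, the first and last pieces cost at most $(6+\frac13)\cH(\sigma)$ and $(6+\frac13)\cH(\nu)$. The middle piece costs at most $3\e^{4K}\cA+\frac13(\cH(\sigma)+\frac14\e^{2K}\cA)$.
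\end{proof}

\section{Thinning}\label{s:thinning}

\subsection{Conditioning on the surviving points}

Let $\zeta\colon X\to[0,1]$ be measurable. Delete each point $x$ of $\eta$ independently with probability $\zeta(x)$. Write $\xi$ for the surviving points, $\gamma=\eta-\xi$ for the deleted ones, and $\sT_{\zeta}$ for the Markov kernel from $\eta$ to $\xi$. For $\nu=\rho\mu$, set
\[
Z^{\rho}_{\zeta}(\xi)=\int(\rho w)(\xi+\gamma)\,\zeta^{\gamma}\,\Pi(\mathrm{d}\gamma),\qquad Z_{\zeta}=Z^{1}_{\zeta}.
\]
By \eqref{e:split}, the law $\sT_{\zeta}\nu$ of $\xi$ has density $(1-\zeta)^{\xi}Z_{\zeta}^{\rho}(\xi)$ with respect to $\Pi$. The conditional law of $\gamma$ given $\xi$ is
\[
\nu^{\xi,\zeta}(\mathrm{d}\gamma)=Z^{\rho}_{\zeta}(\xi)^{-1}(\rho w)(\xi+\gamma)\,\zeta^{\gamma}\,\Pi(\mathrm{d}\gamma).
\]
In particular, $\mu^{\xi,\zeta}$ is defined for every admissible $\xi$. It is the Gibbs point process with Papangelou intensity $\zeta(x)r(x,\xi+\gamma)$, so it satisfies (A) with the same constants. The chain rule for the entropy reads
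\begin{equation}\label{e:chain}
\cH(\nu)=\cH(\sT_{\zeta}\nu\mid\sT_{\zeta}\mu)+\E_{\nu}\,\cH(\nu^{\xi,\zeta}\mid\mu^{\xi,\zeta}).
\end{equation}

If $\rho>0$, the Papangelou intensity of $\nu$ is $r^{\rho}(x,\eta)=r(x,\eta)\rho(\eta+x)/\rho(\eta)$. We need three functions of $(x,\xi)$:
\[
\lambda_{\zeta}=\E_{\mu}[r(x,\eta)\mid\xi]=\frac{Z_{\zeta}(\xi+x)}{Z_{\zeta}(\xi)},\qquad
a_{\zeta}=\E_{\nu}[r^{\rho}(x,\eta)\mid\xi]=\frac{Z^{\rho}_{\zeta}(\xi+x)}{Z^{\rho}_{\zeta}(\xi)},\qquad
\bar r_{\zeta}=\E_{\nu}[r(x,\eta)\mid\xi].
\]
All three vanish exactly when $\xi+x$ is not admissible. Such points $x$ are omitted from the integrals below. From now on,
\[
b=B\e^{B\Delta}.
\]

\begin{lemma}\label{l:stability}
If $\xi+\gamma$ is admissible, then $r(x,\xi+\gamma)\le b\,\lambda_{\zeta}(x,\xi)$. In particular, $\bar r_{\zeta}\le b\lambda_{\zeta}$.
\end{lemma}

\begin{proof}
Let $g=Q(x,\cdot)\wedge1$. Iterating \eqref{A2} gives $r(x,\xi+\gamma)\ge r(x,\xi)(1-g)^{\gamma}$. Hence $\lambda_{\zeta}(x,\xi)\ge r(x,\xi)Z_{\zeta(1-g)}(\xi)/Z_{\zeta}(\xi)$. Moreover,
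\[
\frac{\mathrm d}{\mathrm dt}\log Z_{\zeta(1-tg)}(\xi)=-\int\zeta g\,\lambda_{\zeta(1-tg)}(\cdot,\xi)\dd m\ge-B\Delta .
\]
Thus $\lambda_{\zeta}(x,\xi)\ge\e^{-B\Delta}r(x,\xi)$, and \eqref{A1} concludes the proof.
\end{proof}

\begin{lemma}\label{l:elementary}
Let $a,\bar r,\lambda>0$ with $\bar r\le b\lambda$. Then
\begin{align}
\Psi(a,\lambda)&\le2\Psi(a,\bar r)+(\bar r-\lambda)^{2}/\lambda,\label{e:triangle}\\
\theta(\bar r,a)\log^{2}(a/\lambda)&\le4b\big(\Psi(a,\lambda)+\psi(a,\bar r)\big).\label{e:absorb}
\end{align}
\end{lemma}

\begin{proof}
We have $\Psi(a,\lambda)=\Psi(a,\bar r)+a\log(\bar r/\lambda)+\lambda-\bar r$. Young's inequality $au\le\Psi(a,\bar r)+\bar r(\e^{u}-1)$, with $u=\log(\bar r/\lambda)$, gives \eqref{e:triangle}.

If $a\ge\lambda$, the left-hand side of \eqref{e:absorb} is at most $b\,\psi(a,\lambda)$. By concavity of the logarithm, $\psi(a,\lambda)\le2\int_{\lambda}^{a}\log(t/\lambda)\dd t=2\Psi(a,\lambda)$.

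If $a<\lambda$, let $c$ be the point of $[a,\lambda]$ nearest to $\bar r$. Then $\theta(\bar r,a)\le b\,\theta(c,a)$ and $\theta(c,a)\le c$. The left-hand side of \eqref{e:absorb} is thus at most
\[
2b\,\theta(c,a)\big(\log^{2}(c/a)+\log^{2}(\lambda/c)\big)\le2b\,\psi(a,c)+2b\,c\log^{2}(\lambda/c).
\]
Finally, $\psi(a,c)\le\psi(a,\bar r)$. Also $c\log^{2}(\lambda/c)\le2\Psi(c,\lambda)\le2\Psi(a,\lambda)$, because $u^{2}\le2(\e^{u}-1-u)$ for $u\ge0$.
\end{proof}

\subsection{The relative entropy along a thinned curve}

Fix a Borel set $G\subset X$ and $s\in(0,1]$. For $\tau\in[0,1]$, let
\[
\zeta_{\tau}=1_{X\setminus G}+\tau s\,1_{G}.
\]
Given a curve $(\rho_{\tau},j_{\tau})$ with $\nu_{\tau}=\rho_{\tau}\mu$, let $\cH_{\tau}=\cH(\sT_{\zeta_{\tau}}\nu_{\tau}\mid\sT_{\zeta_{\tau}}\mu)$. In this subsection, $\lambda$, $a$ and $\bar r$ refer to $\zeta_{\tau}$ and $\nu_{\tau}$. We also set $\bar\jmath=\E_{\nu_{\tau}}[r j_{\tau}/\rho_{\tau}\mid\xi]$.

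\begin{lemma}\label{l:production}
Assume that $\cH(\nu_{0})<\infty$ and that $\rho_{\tau}\ge\delta$ for some $\delta>0$. Then
\[
\cH_{t}=\cH_{0}+\int_{0}^{t}\E_{\nu_{\tau}}\int_{G}\Big[(1-\tau s)\,\bar\jmath\,\log\frac a\lambda-s\Psi(a,\lambda)\Big]\dd m\dd\tau,\qquad t\in[0,1],
\]
provided both terms in the bracket are integrable.
\end{lemma}

\begin{proof}
Let $p_{\tau}$ and $q_{\tau}$ be the densities of $\sT_{\zeta_{\tau}}\nu_{\tau}$ and $\sT_{\zeta_{\tau}}\mu$ with respect to $\Pi$. For bounded $F$,
\[
\sD_{x}\sT_{\zeta_{\tau}}F=(1-\zeta_{\tau}(x))\,\sT_{\zeta_{\tau}}\sD_{x}F,\qquad
\partial_{\tau}\sT_{\zeta_{\tau}}F(\eta)=-s\sum_{x\in\eta}1_{G}(x)\,\sT_{\zeta_{\tau}}\sD_{x}F(\eta-x).
\]
By \eqref{e:ce} and the Mecke formula,
\[
\frac{\mathrm d}{\mathrm d\tau}\int Fp_{\tau}\dd\Pi=\iint_{\config\times G}\sD F\,\big((1-\tau s)\bar\jmath-sa\big)p_{\tau}\dd\Pi\dd m .
\]
The same identity holds for $q_{\tau}$, with flux $-s\lambda q_{\tau}$. Both fluxes are integrable, so $p_{\tau}$ and $q_{\tau}$ are absolutely continuous curves in $L^{1}(\Pi)$.

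Let $f=p_{\tau}/q_{\tau}\ge\delta$, $f_{n}=f\wedge n$ and $\Theta_{n}(t)=\int_{1}^{t}\log(u\wedge n)\dd u$. The partial derivatives of $(p,q)\mapsto q\Theta_{n}(p/q)$ are $\log f_{n}$ and $1-f_{n}$, which are bounded. Also $f(\xi+x)/f(\xi)=a/\lambda$ for $x\in G$ and $\tau<1$. The chain rule therefore gives
\[
\frac{\mathrm d}{\mathrm d\tau}\int q_{\tau}\Theta_{n}(f)\dd\Pi
=\iint_{\config\times G}\Big[(1-\tau s)\,p_{\tau}\,\bar\jmath\;\sD\log f_{n}-s\lambda q_{\tau}\big(f(\xi+x)\,\sD\log f_{n}-\sD f_{n}\big)\Big]\dd\Pi\dd m .
\]
We have $|\sD\log f_{n}|\le|\log(a/\lambda)|$. Moreover,
\[
f(\xi+x)\,\sD\log f_{n}-\sD f_{n}=\int_{f(\xi)}^{f(\xi+x)}\frac{f(\xi+x)-u}{u}\,1_{\{u\le n\}}\dd u
\]
increases to $\Psi(f(\xi+x),f(\xi))=p_{\tau}\Psi(a,\lambda)/(\lambda q_{\tau})$. Integrate in $\tau$ and let $n\to\infty$, using monotone and dominated convergence.
\end{proof}

We can now prove the local entropy--cost inequality. The entropy dissipated by the thinning absorbs the entropy created by the transport.

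\begin{theorem}\label{t:local}
Let $G\subset X$ be Borel, $s\in(0,1]$, and $\zeta=1_{X\setminus G}+s1_{G}$. Every curve from $\sigma$ to $\nu$ satisfies
\[
\cH(\sT_{\zeta}\nu\mid\sT_{\zeta}\mu)\le\cH(\sigma)+\frac bs\int_{0}^{1}\!\!\int_{\config\times G}\Big[\frac{j_{\tau}^{2}}{\hat\rho_{\tau}}+\psi\big(\rho_{\tau}(\eta+x),\rho_{\tau}(\eta)\big)\Big]\dd C_{\mu}\dd\tau .
\]
\end{theorem}

\begin{proof}
We may assume that the right-hand side is finite. By convexity, it does not increase if we replace the curve by $((1-\delta)\rho_{\tau}+\delta,(1-\delta)j_{\tau})$. The left-hand side is lower semi-continuous as $\delta\to0$. So we may also assume that $\rho_{\tau}\ge\delta$.

By Young's inequality, Lemma~\ref{l:stability} and \eqref{e:absorb},
\begin{equation}\label{e:young}
\Big|\bar\jmath\,\log\frac a\lambda\Big|\le\frac bs\,\frac{\bar\jmath^{\,2}}{\theta(\bar r,a)}+s\psi(a,\bar r)+s\Psi(a,\lambda).
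\end{equation}
The triple $(\bar\jmath,\bar r,a)$ is the conditional expectation of $(rj_{\tau}/\rho_{\tau},r,r^{\rho_{\tau}})$. For fixed $x$, Jensen's inequality and homogeneity give
\[
\E_{\nu_{\tau}}\frac{\bar\jmath^{\,2}}{\theta(\bar r,a)}\le\E_{\mu}\Big[r\,\frac{j_{\tau}^{2}}{\hat\rho_{\tau}}\Big],\qquad
\E_{\nu_{\tau}}\psi(a,\bar r)\le\E_{\mu}\big[r\,\psi\big(\rho_{\tau}(\eta+x),\rho_{\tau}(\eta)\big)\big].
\]
By \eqref{e:triangle}, $\Psi(a,\lambda)\le2\psi(a,\bar r)+b^{2}B$. So all terms in \eqref{e:young} are integrable over $G$, and Lemma~\ref{l:production} applies. When we insert \eqref{e:young} there, the terms $s\Psi(a,\lambda)$ cancel. We conclude because $\cH_{0}\le\cH(\sigma)$ and $s\le b/s$.
\end{proof}

\section{Entropy inequalities under bounded susceptibility}\label{s:susceptibility}

In this section, $\zeta$ is a constant $s\in[0,1]$.

\begin{definition}
We say that $\mu$ has \emph{susceptibility at most} $\chi\ge1$ if, for all admissible $\xi$, all $s\in(0,1]$ and all bounded $h$, a sample $\gamma$ of $\mu^{\xi,s}$ satisfies
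\begin{equation}\label{e:chi}
\Var\gamma(h)\le\chi\,\E\,\gamma(h^{2}).
\end{equation}
\end{definition}

Since $\gamma(h)^{2}\le|\gamma|\,\gamma(h^{2})$, the Mecke formula and $r\le B$ show that one can always take
\begin{equation}\label{e:trivial}
\chi=1+Bm(X).
\end{equation}

\begin{theorem}\label{t:susceptibility}
The following are equivalent. Each constant is bounded in terms of any other and of $B$ and $\Delta$.
\begin{enumerate}[$(i)$]
\item The measure $\mu$ has susceptibility at most $\chi$.
\item All $\mu^{\xi,s}$ satisfy \eqref{P} with a common constant.
\item All $\mu^{\xi,s}$ satisfy \eqref{T} with a common constant.
\item All $\mu^{\xi,s}$ satisfy \eqref{MLS} with a common constant.
\item All $\mu^{\xi,s}$ satisfy \eqref{Wu} with a common constant.
\end{enumerate}
\end{theorem}

The main step is to deduce from $(i)$ that the Papangelou intensity has Gaussian concentration.

\subsection{Concentration of the Papangelou intensity}

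Assume that $\mu$ has susceptibility at most $\chi$. For bounded $h$, let $F_{h}(\eta)=\int h\,r(\cdot,\eta)\dd m$. If $\eta+y$ is admissible, \eqref{A2} gives $|\sD_{y}F_{h}(\eta)|\le\int Q(\cdot,y)|h|\,r(\cdot,\eta)\dd m$. By $r\le B$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:Fh}
|\sD_{y}F_{h}|\le B\Delta\|h\|_{\infty},\qquad\int r(y,\eta)\big(\sD_{y}F_{h}(\eta)\big)^{2}m(\mathrm{d}y)\le B^{2}\Delta^{2}\int h^{2}r(\cdot,\eta)\dd m .
\end{equation}
Define the symmetric kernel
\[
k_{s}(x,y;\xi)=\frac{Z_{s}(\xi+x+y)}{Z_{s}(\xi)}-\lambda_{s}(x,\xi)\lambda_{s}(y,\xi),
\]
and the dual norms
\[
\|h\|_{s,\xi}^{2}=\int h^{2}\lambda_{s}(\cdot,\xi)\dd m,\qquad|g|_{s,\xi}^{2}=\int\frac{g^{2}}{\lambda_{s}(\cdot,\xi)}\dd m .
\]

\begin{lemma}\label{l:kernel}
Let $\kappa=2B\Delta\chi$. For $s\in(0,1]$, admissible $\xi$ and bounded $h$,
\[
\Big|\int k_{s}(\cdot,y;\xi)h(y)\,m(\mathrm{d}y)\Big|_{s,\xi}\le\kappa\|h\|_{s,\xi}.
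\]
\end{lemma}

\begin{proof}
By symmetry, it suffices to show that $k[h]=\iint k_{s}(x,y;\xi)h(x)h(y)\,m(\mathrm{d}x)m(\mathrm{d}y)$ satisfies $|k[h]|\le\kappa\|h\|_{s,\xi}^{2}$. Under $\mu^{\xi,s}$, the Mecke formula gives
\[
\E\,\gamma(h^{2})=s\|h\|_{s,\xi}^{2},\qquad\Var\gamma(h)=s\|h\|_{s,\xi}^{2}+s^{2}k[h].
\]
So \eqref{e:chi} proves the claim when $s\ge1/(2B\Delta)$.

For smaller $s$, note that $k[h]$ is the sum of $\Var F_{h}(\xi+\gamma)$ and the expectation of the left-hand side of \eqref{e:hessian} at $\eta=\xi+\gamma$. By Lemma~\ref{l:gap}, the second term is at most $B\Delta\|h\|_{s,\xi}^{2}$ in absolute value. The measure $\mu^{\xi,s}$ satisfies \eqref{e:hessian} with $\beta=sB\Delta\le1/2$, hence \eqref{P} with constant $2$. By \eqref{e:Fh}, the variance is then at most $2sB^{2}\Delta^{2}\|h\|_{s,\xi}^{2}\le B\Delta\|h\|_{s,\xi}^{2}$.
\end{proof}

\begin{proposition}\label{p:concentration}
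Let $M=b^{2}\Delta\exp(\kappa\sqrt b)$. For every regular $\nu=\rho\mu$, every $s\in(0,1]$ and every admissible $\xi$,
\[
|\bar r_{s}-\lambda_{s}|_{s,\xi}^{2}\le2M\,\cH(\nu^{\xi,s}\mid\mu^{\xi,s}).
\]
\end{proposition}

\begin{proof}
Fix $s$ and $\xi$. We first bound the left-hand side in terms of $r^{\rho}-r$, and then apply this bound to exponential tilts.

\paragraph{Revealing the deleted points.}
Sample $\gamma$ from $\nu^{\xi,s}$, and give its points independent uniform marks in $[0,s]$. For $t\le s$, let $\xi_{t}$ consist of $\xi$ and the points with mark greater than $t$. Thus $\xi_{s}=\xi$ and $\xi_{0}=\xi+\gamma$. By \eqref{e:split}, the law of $\xi_{t}-\xi$ is
\[
Z_{s}^{\rho}(\xi)^{-1}(s-t)^{|\alpha|}Z_{t}^{\rho}(\xi+\alpha)\,\Pi(\mathrm{d}\alpha).
\]
Given $\xi_{t}$, the remaining points have law $\nu^{\xi_{t},t}$ and uniform marks in $[0,t]$.

Let $G_{t}$ be bounded with a bounded time derivative. Differentiating the above law and using the Mecke formula gives
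\[
\frac{\mathrm d}{\mathrm dt}\E\,G_{t}(\xi_{t})=\E\Big[\partial_{t}G_{t}(\xi_{t})-\int a_{t}(y,\xi_{t})\,\sD_{y}G_{t}(\xi_{t})\,m(\mathrm{d}y)\Big].
\]
Take $G_{t}=\lambda_{t}(x,\cdot)$. Then $G_{0}=r(x,\cdot)$, and the formula for $\lambda_{t}$ gives
\[
\partial_{t}G_{t}=\int k_{t}(x,y;\cdot)\,m(\mathrm{d}y),\qquad\lambda_{t}(y,\cdot)\,\sD_{y}G_{t}=k_{t}(x,y;\cdot).
\]
Integrating over $t\in[0,s]$, we find
\begin{equation}\label{e:duhamel}
(\bar r_{s}-\lambda_{s})(x,\xi)=\int_{0}^{s}\E\int k_{t}(x,y;\xi_{t})\,\frac{a_{t}-\lambda_{t}}{\lambda_{t}}(y,\xi_{t})\,m(\mathrm{d}y)\dd t .
\end{equation}

By Lemma~\ref{l:stability}, $\lambda_{t}(\cdot,\xi_{t})\le b\lambda_{s}(\cdot,\xi)$, so that $|g|_{s,\xi}\le\sqrt b\,|g|_{t,\xi_{t}}$ for $g$ vanishing where $\lambda_{t}(\cdot,\xi_{t})$ does. Let $n(t)=\E|a_{t}-\lambda_{t}|_{t,\xi_{t}}$, which is bounded because $\rho$ is regular. Apply Minkowski's inequality to \eqref{e:duhamel}, with Lemma~\ref{l:kernel}, and to the identity $a_{s}-\bar r_{s}=\E[(a_{0}-\lambda_{0})(\cdot,\xi_{0})]$. This gives
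\begin{equation}\label{e:two}
|\bar r_{s}-\lambda_{s}|_{s,\xi}\le\kappa\sqrt b\int_{0}^{s}n(t)\dd t,\qquad|a_{s}-\bar r_{s}|_{s,\xi}\le\sqrt b\,n(0).
\end{equation}
Use these bounds at $(t,\xi_{t})$ in place of $(s,\xi)$, add them, and take expectations. We get $n(t)\le\sqrt b\,n(0)+\kappa\sqrt b\int_{0}^{t}n$. Gr\"onwall's lemma and \eqref{e:two} now yield
\begin{equation}\label{e:response}
|\bar r_{s}-\lambda_{s}|_{s,\xi}\le\sqrt b\,\e^{\kappa\sqrt b}\,n(0).
\end{equation}

\paragraph{Exponential tilts.}
Let $\|h\|_{\infty}\le1$ and apply \eqref{e:response} with $\rho$ proportional to $\e^{F_{h}}$. By \eqref{e:Fh} and Lemma~\ref{l:stability}, for admissible $\eta\ge\xi$,
\[
|a_{0}-\lambda_{0}|_{0,\eta}^{2}=\int r(y,\eta)\big(\e^{\sD_{y}F_{h}(\eta)}-1\big)^{2}m(\mathrm{d}y)\le b^{3}\Delta^{2}\|h\|_{s,\xi}^{2}.
\]
Hence the tilt shifts the mean of $F_{h}$ by $\int h(\bar r_{s}-\lambda_{s})\dd m\le M\|h\|_{s,\xi}^{2}$. Let $\Lambda(\tau)$ be the logarithm of the expectation of $\exp(\tau(F_{h}-\E F_{h}))$, where $F_{h}=F_{h}(\xi+\gamma)$ and $\gamma$ has law $\mu^{\xi,s}$. Replacing $h$ by $\tau h$, we have shown that $\Lambda'(\tau)\le M\tau\|h\|_{s,\xi}^{2}$ on $(0,1]$. Thus $\Lambda(1)\le\frac M2\|h\|_{s,\xi}^{2}$.

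\paragraph{Conclusion.}
Return to an arbitrary regular $\nu$. The variational formula for the entropy gives, for $\|h\|_{\infty}\le1$,
\[
\int h\,(\bar r_{s}-\lambda_{s})\dd m\le\cH(\nu^{\xi,s}\mid\mu^{\xi,s})+\frac M2\|h\|_{s,\xi}^{2}.
\]
Choose $h=(\bar r_{s}-\lambda_{s})/(M\lambda_{s})$. By Lemma~\ref{l:stability}, $|h|\le b/M\le1$, and the claim follows.
\end{proof}

\subsection{Proof of the equivalence}

\begin{proof}[Proof of Theorem~\ref{t:susceptibility}]
Lemma~\ref{l:ov} gives $(v)\Rightarrow(iv)\Rightarrow(iii)\Rightarrow(ii)$. Applying \eqref{P} to truncations of $\gamma\mapsto\gamma(h)$ gives $(ii)\Rightarrow(i)$.

Assume $(i)$. Since $(\mu^{\xi,s})^{\xi',s'}=\mu^{\xi+\xi',ss'}$, every $\mu^{\xi,s}$ also satisfies $(i)$. It therefore suffices to prove \eqref{Wu} for $\mu$. Let $\nu$ be regular, and set
\[
g(s)=\cH(\nu)-\cH(\sT_{s}\nu\mid\sT_{s}\mu)=\E_{\nu}\,\cH(\nu^{\xi,s}\mid\mu^{\xi,s}).
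\]
Lemma~\ref{l:production}, applied to the constant curve with $G=X$ and $\zeta_{\tau}=\tau$, gives $g(s)=\int_{0}^{s}\E_{\nu}\int\Psi(a_{t},\lambda_{t})\dd m\dd t$. By Jensen's inequality,
\[
\E_{\nu}\int\Psi(a_{t},\bar r_{t})\dd m\le\E_{\nu}\int\Psi(r^{\rho},r)\dd m=\cI^{+}(\nu).
\]
By \eqref{e:triangle} and Proposition~\ref{p:concentration}, it follows that
\[
g(s)\le2\cI^{+}(\nu)+2M\int_{0}^{s}g(t)\dd t .
\]
Gr\"onwall's lemma gives $\cH(\nu)=g(1)\le2\e^{2M}\cI^{+}(\nu)$.
\end{proof}

\subsection{Pair potentials}\label{s:pair}

Let $\phi\colon\R^{d}\to(-\infty,\infty]$ be even, with $g=1-\e^{-\phi}\in L^{1}(\R^{d})$. Call a locally finite configuration \emph{allowed} if $\phi(x-y)<\infty$ for any two of its points. Assume that $\sum_{y\in\eta}\phi_{-}(x-y)\le\log B$ whenever $\eta+x$ is allowed. This holds with $B=1$ if $\phi\ge0$. It also holds if $\phi$ has a hard core and $\phi_{-}(x)\le c(1+|x|)^{-\alpha}$ for some $\alpha>d$.

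Fix an activity $z>0$, a bounded domain $U$, and an allowed boundary condition $\omega$ outside $U$. The corresponding Gibbs measure is given by
\[
m(\mathrm{d}x)=z1_{U}(x)\dd x,\qquad r(x,\eta)=\exp\Big(-\sum_{y\in\eta+\omega}\phi(x-y)\Big).
\]
It satisfies (A) with $Q(x,y)=|g(x-y)|$ and $\Delta=\max\{1,z\|g\|_{1},\log B\}$. For \eqref{A3}, use $(1-\e^{\phi})_{+}\le\phi_{-}$. With $\hat g(k)=\int g(x)\e^{-ik\cdot x}\dd x$, set
\[
z_{*}=\big(B\sup\nolimits_{k}(-\hat g(k))\big)^{-1}\in(0,\infty].
\]

\begin{corollary}\label{c:pair}
Assume either that $z<z_{*}$, or that $\phi\ge0$ and $z\|g\|_{1}<\e$. Then \eqref{T}, \eqref{MLS} and \eqref{Wu} hold with a constant independent of $U$ and $\omega$. Moreover, \eqref{MLS} and \eqref{Wu} hold with the same constant for every tail-trivial infinite-volume Gibbs measure.
\end{corollary}

\begin{proof}
Let $z<z_{*}$ and $f=1_{U}\,h\,r(\cdot,\eta)$. The left-hand side of \eqref{e:hessian} equals $-z^{2}\int f\,(g*f)\dd x$. By Plancherel's theorem and $r\le B$, \eqref{e:hessian} holds with $\beta=z/z_{*}$. It then holds for every $\mu^{\xi,s}$, and Lemma~\ref{l:gap} gives $(ii)$ in Theorem~\ref{t:susceptibility}.

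In the second case, each $\mu^{\xi,s}$ is the Gibbs measure of $\phi$ with an activity function bounded by $z$. By \cite[Thm.~1.4]{KVZ}, for $\phi\ge0$ and $z<\e/\|g\|_{1}$, all such finite-volume measures satisfy \eqref{P} with a constant depending only on $\phi$ and $z$. This is again $(ii)$.

Now let $\mu$ be a tail-trivial infinite-volume Gibbs measure, and define $\cI$ and $\cI^{+}$ by the same formulas. Let $\rho$ be a regular density, and let $\rho_{U}$ be its conditional expectation given the configuration outside $U$. Applying \eqref{Wu} conditionally gives $\cH(\rho)\le c\,\cI^{+}(\rho)+\cH(\rho_{U})$. As $U\uparrow\R^{d}$, backward martingale convergence gives $\rho_{U}\to1$, and so $\cH(\rho_{U})\to0$. General densities follow by truncation.
\end{proof}

For hard spheres, \cite[Prop.~1.2 and Table~1]{GJMPPS} shows that $z_{*}\|g\|_{1}$ is about $7.559$ for $d=2$, about $11.604$ for $d=3$, and $(\e/2+o(1))^{d/2}$ as $d\to\infty$. If $\hat g\ge0$, for example when $g(x)=\e^{-|x|^{2}}$, then $z_{*}=\infty$.

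\section{The HWI inequality at all activities}\label{s:hwi}

In this section we assume both (A) and (F), and we fix $s=1/(4B\Delta)$.

\subsection{Corridors}

\begin{lemma}\label{l:corridors}
For every $\alpha\in(0,1/2)$ there are $\chi=\chi(\alpha,d,B,\Delta)$ and a random Borel set $G\subset X$ such that:
\begin{enumerate}[$(i)$]
\item every point belongs to $G$ with probability at most $d\alpha$;
\item for every realization of $G$ and every admissible $\xi$, the measure $\mu^{\xi,\zeta}$ with $\zeta=1_{X\setminus G}+s1_{G}$ has susceptibility at most $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $L$ so large that $\alpha L>4$ and
\[
V\,2^{3-\alpha L/2}\le\tfrac12,\qquad\text{where }V=2B\Delta(L+2)^{d}.
\]
If $N\le L$, take $G=\varnothing$ and use \eqref{e:trivial}. Otherwise, let $\ell=N/\lceil N/L\rceil\in[L/2,L]$. Let $G$ be a uniformly random translate of
\[
\{x:\ x_{i}\bmod\ell\in[0,\alpha\ell]\text{ for some }i\}.
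\]
Then $(i)$ holds. The complement of $G$ is a union of cubes of side at most $L$, which we call \emph{cells}. Distinct cells are at distance at least $\alpha\ell>2$. To prove $(ii)$, we establish \eqref{e:chi} for $\mu^{\xi,\zeta'}$, for all admissible $\xi$ and all $\zeta'\le\zeta$.

\paragraph{Two replicas.}
Let $\gamma$ and $\gamma'$ be independent samples of $\mu^{\xi,\zeta'}$. Join two points of $\gamma+\gamma'$ when their distance is at most $1$, and let $\cC_{x}$ be the cluster of $x$. By \eqref{e:split}, given $\gamma+\gamma'$, the probability of a splitting into $\gamma$ and $\gamma'$ is proportional to $w(\xi+\gamma)w(\xi+\gamma')$. By \eqref{A2} and (F), the ratio $w(\xi+\gamma)/w(\xi)$ factorizes over clusters. So the splittings of different clusters are conditionally independent, and each is invariant under exchanging the replicas.

The contributions of the clusters to $\gamma(h)-\gamma'(h)$ are therefore conditionally independent and centred. By the Cauchy--Schwarz inequality in each cluster,
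\[
\Var\gamma(h)=\tfrac12\E\big(\gamma(h)-\gamma'(h)\big)^{2}\le\E\sum_{x\in\gamma}h(x)^{2}|\cC_{x}|\le\E\,\gamma(h^{2})\ \sup_{x}\E_{x}|\cC_{x}|.
\]
The last step is the Mecke formula. Under $\E_{x}$, the points other than $x$ are the superposition of independent samples of $\mu^{\xi+x,\zeta'}$ and $\mu^{\xi,\zeta'}$. Since $r\le B$, their $n$-th factorial moment measure is at most $\tilde m^{\otimes n}$, where $\tilde m=2B\zeta m$.

\paragraph{The size of a cluster.}
The part of $G$ in any unit ball has $\tilde m$-measure at most $2Bs\Delta=1/2$. The $1$-neighbourhood of a point or of a cell has $\tilde m$-measure at most $V$.

Consider the graph whose vertices are $x$, the other points lying in $G$, and the cells. Two vertices are adjacent when their distance is at most $1$. Each point is adjacent to at most one cell. Every point of $\cC_{x}$ either ends a self-avoiding path from $x$ in this graph, or lies in a cell that ends such a path. The cells cut a path into \emph{runs} of points of $G$.

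The runs of $n\ge1$ points that start next to $x$, or next to a given cell, have $\tilde m^{\otimes n}$-measure at most $V2^{1-n}$. Summing over $n$ gives $2V$. A run between two distinct cells has at least $\alpha\ell-1$ points, and its last point determines the second cell. Such runs from a given cell have total measure at most $V2^{3-\alpha\ell}\le1/2$.

A path begins with a possibly empty run. It then either stops, or enters a cell and crosses from cell to cell $k\ge0$ times. In the second case, we finish with a last run or with a point of the last cell. All the points involved are distinct, so
\[
\E_{x}|\cC_{x}|\le(1+2V)\Big(1+(2V+V)\sum_{k\ge0}2^{-k}\Big)=(1+2V)(1+6V).\qedhere
\]
\end{proof}

\subsection{The HWI inequality}

\begin{theorem}\label{t:hwi}
For every $\varepsilon>0$ there is $C_{\varepsilon}$, depending only on $\varepsilon,d,B,\Delta$, such that all $\sigma$ and $\nu$ of finite entropy satisfy
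\begin{equation}\label{e:hwi}
\cH(\nu)\le(1+\varepsilon)\cH(\sigma)+C_{\varepsilon}\,\cI^{+}(\nu)+\varepsilon\,\cW^{2}(\sigma,\nu).
\end{equation}
The same inequality holds with $\cW(\sigma,\nu)\sqrt{\cI(\nu)}$ in place of $\cI^{+}(\nu)$, this product being infinite if $\cI(\nu)=\infty$.
\end{theorem}

\begin{proof}
Let $\alpha$, $G$ and $\zeta$ be as in Lemma~\ref{l:corridors}. By Theorem~\ref{t:susceptibility}, all $\mu^{\xi,\zeta}$ satisfy \eqref{Wu} with a constant $c_{\alpha}=c(\alpha,d,B,\Delta)$. Write $\nu=\rho\mu$. The density of $\nu^{\xi,\zeta}$ with respect to $\mu^{\xi,\zeta}$ is $\rho(\xi+\cdot)/\E_{\mu}[\rho\mid\xi]$. By homogeneity of $\Psi$,
\[
\E_{\nu}\,\cH(\nu^{\xi,\zeta}\mid\mu^{\xi,\zeta})\le c_{\alpha}\int\zeta(x)\,\Psi\big(\rho(\eta+x),\rho(\eta)\big)\dd C_{\mu}\le c_{\alpha}\,\cI^{+}(\nu).
\]
Take any curve from $\sigma$ to $\nu$. By \eqref{e:chain} and Theorem~\ref{t:local}, for every realization of $G$,
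\[
\cH(\nu)\le\cH(\sigma)+c_{\alpha}\,\cI^{+}(\nu)+\frac bs\int_{0}^{1}\!\!\int1_{G}(x)\Big[\frac{j_{\tau}^{2}}{\hat\rho_{\tau}}+\psi\big(\rho_{\tau}(\eta+x),\rho_{\tau}(\eta)\big)\Big]\dd C_{\mu}\dd\tau .
\]
The curve does not depend on $G$. We average over $G$ and then optimize over the curve. With $\delta=d\alpha b/s$, this gives
\[
\cH(\nu)\le\cH(\sigma)+c_{\alpha}\,\cI^{+}(\nu)+\delta\,\cJ(\sigma,\nu).
\]
By Proposition~\ref{p:cost},
\[
(1-7\delta)\cH(\nu)\le(1+7\delta)\cH(\sigma)+c_{\alpha}\,\cI^{+}(\nu)+4\e^{4K}\delta\,\cW^{2}(\sigma,\nu).
\]
The constants $b$, $s$ and $K$ do not depend on $\alpha$. Choosing $\alpha$ small enough proves \eqref{e:hwi}.

If $\cI(\nu)\le\cW^{2}(\sigma,\nu)$, then $\cI^{+}(\nu)\le\cW(\sigma,\nu)\sqrt{\cI(\nu)}$, and the second claim follows from \eqref{e:hwi}. Otherwise, it follows from \eqref{e:short}.
\end{proof}

\subsection{A converse to the Otto--Villani theorem}

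\begin{theorem}\label{t:converse}
The following properties of $\mu$ are equivalent. Each constant is bounded in terms of any other and of $d$, $B$ and $\Delta$.
\begin{enumerate}[$(i)$]
\item The Talagrand inequality \eqref{T}.
\item Wu's inequality \eqref{Wu}.
\item The modified logarithmic Sobolev inequality \eqref{MLS}.
\item The entropy contraction \eqref{E}.
\item For some $T$ and all $\nu$ of finite entropy, $\cW(\sP_{T}\nu,\mu)\le\frac12\cW(\nu,\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume \eqref{T} with constant $c$. Apply \eqref{e:hwi} with $\sigma=\mu$ and $\varepsilon=1/(2c)$. This gives $\cH(\nu)\le C_{\varepsilon}\cI^{+}(\nu)+\frac12\cH(\nu)$, which is $(ii)$. Lemma~\ref{l:ov} gives $(ii)\Rightarrow(iii)\Rightarrow(iv)\Rightarrow(i)$.

Assume that $(i)$ and $(iv)$ hold. By \eqref{e:harnack},
\[
\cW^{2}(\sP_{1+nT}\nu,\mu)\le c\,2^{-n}\cH(\sP_{1}\nu)\le c\,2^{-n-2}\e^{2K}\cW^{2}(\nu,\mu).
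\]
For $n$ large enough, this is $(v)$.

Finally, assume $(v)$. By \eqref{e:trivial} and Theorem~\ref{t:susceptibility}, \eqref{T} holds with a constant that may depend on the volume. So $\cW(\nu,\mu)<\infty$ for $\nu$ of finite entropy. By \eqref{e:debruijn}, $\cW^{2}(\nu,\sP_{T}\nu)\le T\cH(\nu)$. The triangle inequality gives $\cW(\nu,\mu)\le\sqrt{T\cH(\nu)}+\frac12\cW(\nu,\mu)$. Thus \eqref{T} holds with constant $4T$.
\end{proof}

\begin{thebibliography}{GJMPPS26}
\addcontentsline{toc}{section}{References}

\bibitem[AJKPV21]{AJKPV} N.~Anari, V.~Jain, F.~Koehler, H.~T.~Pham and T.-D.~Vuong. Entropic independence II: optimal sampling and concentration via restricted modified log-Sobolev inequalities. arXiv:2111.03247.

\bibitem[BCC02]{BCC} L.~Bertini, N.~Cancrini and F.~Cesi. The spectral gap for a Glauber-type dynamics in a continuous gas. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002).

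\bibitem[BCDP06]{BCDP} A.-S.~Boudou, P.~Caputo, P.~Dai~Pra and G.~Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.} 232 (2006).

\bibitem[Ber93]{Berg} J.~van den Berg. A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. \emph{Comm. Math. Phys.} 152 (1993).

\bibitem[BGL01]{BGL} S.~Bobkov, I.~Gentil and M.~Ledoux. Hypercontractivity of Hamilton--Jacobi equations. \emph{J. Math. Pures Appl.} 80 (2001).

\bibitem[CCCYZ25]{CCCYZ} X.~Chen, Z.~Chen, Z.~Chen, Y.~Yin and X.~Zhang. Rapid mixing on random regular graphs beyond uniqueness. arXiv:2504.03406.

\bibitem[CE22]{CE} Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. \emph{Proc. FOCS} (2022).

\bibitem[CFYZ22]{CFYZ} X.~Chen, W.~Feng, Y.~Yin and X.~Zhang. Optimal mixing for two-state anti-ferromagnetic spin systems. \emph{Proc. FOCS} (2022).

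\bibitem[CG06]{CG} P.~Cattiaux and A.~Guillin. On quadratic transportation cost inequalities. \emph{J. Math. Pures Appl.} 86 (2006).

\bibitem[DHS23]{DHS} L.~Dello~Schiavo, R.~Herry and K.~Suzuki. Wasserstein geometry and Ricci curvature bounds for Poisson spaces. arXiv preprint, March 2023.

\bibitem[DP13]{DP} P.~Dai~Pra and G.~Posta. Entropy decay for interacting systems via the Bochner--Bakry--\'Emery approach. \emph{Electron. J. Probab.} 18 (2013).

\bibitem[EHS26]{EHS} M.~Erbar, M.~Huesmann and H.~Stange. Non-local transport geometry for Papangelou point processes. arXiv:2611.22924.

\bibitem[EM12]{EM} M.~Erbar and J.~Maas. Ricci curvature of finite Markov chains via convexity of the entropy. \emph{Arch. Ration. Mech. Anal.} 206 (2012).

\bibitem[FM16]{FM} M.~Fathi and J.~Maas. Entropic Ricci curvature bounds for discrete interacting systems. \emph{Ann. Appl. Probab.} 26 (2016).

\bibitem[GJMPPS26]{GJMPPS} A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins and L.~Schiller. Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps. arXiv:2606.28009.

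\bibitem[HS25]{HS} M.~Huesmann and H.~Stange. Non-local Wasserstein geometry, gradient flows, and functional inequalities for stationary point processes. arXiv:2504.12047.

\bibitem[KKO13]{KKO} Y.~Kondratiev, T.~Kuna and N.~Ohlerich. Spectral gap for Glauber type dynamics for a special class of potentials. \emph{Electron. J. Probab.} 18 (2013).

\bibitem[KL19]{KL} B.~Klartag and J.~Lehec. Poisson processes and a log-concave Bernstein theorem. \emph{Studia Math.} 247 (2019).

\bibitem[KVZ26]{KVZ} A.~Kuchukova, S.~S.~Vempala and D.~J.~Zhang. Sampling sphere packings with continuum Glauber dynamics. arXiv:2601.18748.

\bibitem[Maa11]{Maas} J.~Maas. Gradient flows of the entropy for finite Markov chains. \emph{J. Funct. Anal.} 261 (2011).

\bibitem[Mie13]{Mielke} A.~Mielke. Geodesic convexity of the relative entropy in reversible Markov chains. \emph{Calc. Var. Partial Differential Equations} 48 (2013).

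\bibitem[OV00]{OV} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173 (2000).

\bibitem[Ped23]{Ped} F.~Pedrotti. Contractive coupling rates and curvature lower bounds for Markov chains. arXiv:2308.00516.

\bibitem[SZ92]{SZ} D.~W.~Stroock and B.~Zegarli\'nski. The logarithmic Sobolev inequality for discrete spin systems on a lattice. \emph{Comm. Math. Phys.} 149 (1992).

\bibitem[Wu00]{Wu} L.~Wu. A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. \emph{Probab. Theory Related Fields} 118 (2000).

\end{thebibliography}
\end{document}
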